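\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bmeta}{\boldsymbol{\eta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sc}{Sc}

\title[The Penrose inequality with a capillary horizon]{The Penrose inequality for asymptotically flat half-spaces with a capillary horizon}
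\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp spacetime Penrose inequality for initial data sets of any dimension $n\geq3$ whose end is modelled on a half-space. The non-compact boundary satisfies the tilted dominant energy condition with an arbitrary, possibly non-constant angle. The horizon may be disconnected and need not meet the boundary orthogonally. If it is strictly outer-minimizing, equality forces the data to be a slice of one half of the Schwarzschild spacetime. For time-symmetric data, this extends the inequality of Koerber and Eichmair--Koerber from free boundary horizons to capillary horizons. The proof is a doubling construction which reduces the inequality to the case of a compact boundary, treated in a recent preprint of OpenAI.
\end{abstract}
\maketitle

\section{Introduction}

An initial data set consists of a Riemannian manifold $(M,g)$ of dimension $n\geq 3$ and a symmetric two-tensor $k$. Its energy and current densities are
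$$
\mu=\tfrac12\big(\Sc+(\tr k)^2-|k|^2\big),\qquad J=\Div\big(k-(\tr k)g\big),
$$
and the dominant energy condition asks that $\mu\geq|J|$. Let $\Sigma$ be a compact part of $\partial M$ with unit normal $\nu$ pointing into $M$. We write $\Theta=\Div_\Sigma\nu+\tr_\Sigma k$ for its null expansion and $\cA$ for the least area needed to separate $\Sigma$ from infinity. The Penrose inequality bounds the mass from below in terms of $\cA$ when $\Theta\leq0$. For $k=0$, it was proven by Huisken and Ilmanen \cite{HI01} and Bray \cite{Bra01} if $n=3$, by Bray and Lee \cite{BL09} if $n\leq7$, and by Bi and Zhu \cite{BZ26} in all dimensions. For general $k$, the following is Theorem 1.3 of the preprint \cite{Ope26a}. Here, $g_e$ is the Euclidean metric, $\omega_{n-1}=|\mathbb S^{n-1}|$, and $O_l$ indicates the corresponding decay of $l$ derivatives.

\begin{thm}[\cite{Ope26a}]\label{input}
Let $(M,g,k)$ be a smooth, connected, orientable initial data set with non-empty compact boundary $\Sigma$. Suppose that the complement of a compact set is the exterior of a ball in $\R^n$, on which $g-g_e=O_6(|x|^{-\tau})$ and $k=O_5(|x|^{-\tau-1})$ for some $\frac{n-2}2<\tau<n-2$. Suppose that $\mu$ and $J$ are integrable, that $\mu\geq|J|$, $\Theta\leq0$ and $\cA>0$, and that the ADM energy and momentum satisfy $E>|P|$. Then
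$$
\sqrt{E^2-|P|^2}\geq\frac12\Big(\frac{\cA}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}}.
$$
\end{thm}

This article is about manifolds whose end is modelled on $\R^n_+=\{x_n\geq0\}$. The boundary then consists of a non-compact part $S$ and a compact horizon $\Sigma$. We denote the outward unit normal of $\partial M$ by $\eta$ and its mean curvature by $H=\Div_{\partial M}\eta$. The \emph{contact angle} $\theta_\Sigma\in(0,\pi)$ along $\partial\Sigma=S\cap\Sigma$ is the angle between the outward normals of $S$ and $\Sigma$. Almaraz, Barbosa and de Lima \cite{ABdL16} defined a mass $m_{ADM}$ for such half-spaces. Using the weak free boundary inverse mean curvature flow, Koerber \cite[Theorem 1.2]{Koe23} proved that
\begin{equation}\label{koerber}
m_{ADM}\geq\sqrt{\frac{|\Sigma|}{32\pi}}
\end{equation}
if $n=3$, $\Sc\geq0$, $H\geq0$ and $\Sigma$ is a connected free boundary component of the outermost minimal surface. Equality characterizes the Schwarzschild half-space. Eichmair and Koerber \cite{EK23} extended this to the whole horizon and to $n\leq7$ by doubling. Both results require that $k=0$ and $\theta_\Sigma=\pi/2$.

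The positive mass theorem for half-spaces is known in greater generality. Given a function $\theta:S\to(0,\pi)$, consider the \emph{tilted dominant energy condition}
\begin{equation}\label{tilted}
H-\cos\theta\,\tr_Sk\geq\big|d\theta+\sin\theta\,k(\eta,\cdot)|_{TS}\big|\qquad\text{on }S.
\end{equation}
For $\theta=\pi/2$ it is due to Almaraz, de Lima and Mari \cite{AdLM21}. They proved a positive mass theorem on spin manifolds and proposed a Penrose inequality, see \cite[Remark 5.6]{AdLM21}. Other angles were introduced by Chai \cite{Cha23}, who proved $E+\cos\theta\,P_n\geq\sin\theta\,|(P_1,\dots,P_{n-1})|$ for constant $\theta$ on spin manifolds. He also related the condition with variable angle to the capillary marginally trapped surfaces of \cite{ALY21}. For constant $\theta$, the relevant energy and momentum are thus
$$
\cE=\frac{E+\cos\theta\,P_n}{\sin\theta},\qquad \cP=(P_1,\dots,P_{n-1}).
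$$
In Section \ref{sec half}, we define them whenever $\theta$ tends to a constant $\theta_\infty\in(0,\pi)$ at a suitable rate. Our main result is the corresponding Penrose inequality. It requires no spin structure.

\begin{thm}\label{main}
Let $(M,g,k,\theta)$ be an asymptotically flat half-space of dimension $n\geq3$ with horizon $\Sigma$. Suppose that $\mu\geq|J|$, that \eqref{tilted} holds, that $\Theta\leq0$ on $\Sigma$ and that $\theta_\Sigma\geq\theta$ on $\partial\Sigma$. Then $\cE>|\cP|$ and
\begin{equation}\label{penrose}
\sqrt{\cE^2-|\cP|^2}\geq\frac14\Big(\frac{2\cA}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}}.
\end{equation}
If equality holds and $\Sigma$ is strictly outer-minimizing, then $(M\setminus\Sigma,g)$ is isometric to an entire spacelike graph with second fundamental form $k$ and tilt $\theta$ in the Schwarzschild half-spacetime
\begin{equation}\label{schwarzschild}
\Big(\R\times(r_0,\infty)\times\mathbb S^{n-1}_+,\ -V^2dt^2+V^{-2}d\rho^2+\rho^2g_{\mathbb S^{n-1}}\Big),\qquad V^2=1-\Big(\frac{r_0}{\rho}\Big)^{n-2},
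\end{equation}
where $\omega_{n-1}r_0^{n-1}=2|\Sigma|$. For every $\theta_\infty\in(0,\pi)$ and every $(\cE,\cP)$ with $\cE>|\cP|$, there is such a graph that attains equality.
\end{thm}

The tilt, defined in \eqref{wall frame}, measures the angle at which a slice meets the boundary of a spacetime. The freedom to choose $\theta$ gives new information even for Riemannian data. Indeed, if $k=0$ and $\theta$ is any constant, then \eqref{tilted} just says that $H\geq0$.

\begin{coro}\label{capillary}
Let $(M,g)$ be an asymptotically flat half-space of dimension $n\geq3$ with $\Sc\geq0$ and $H\geq0$ on $S$. Suppose that $\Sigma$ is minimal and that $\theta_\Sigma\geq\theta$ for a constant $\theta\in(0,\pi/2]$. Then
\begin{equation}\label{cap ineq}
m_{ADM}\geq\frac{\sin\theta}{4}\Big(\frac{2\cA}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}}.
\end{equation}
If $\Sigma$ is strictly outer-minimizing, then $\cA=|\Sigma|$, and equality holds if and only if $\theta=\pi/2$ and $(M,g)$ is the exterior region of a spatial Schwarzschild half-space.
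\end{coro}

The outermost horizons of \cite{Koe23,EK23} are strictly outer-minimizing, because any other enclosure of least area would consist of closed and free boundary minimal hypersurfaces. The case $\theta=\pi/2$, $n\leq7$ therefore recovers \eqref{koerber} and its extension, including rigidity, under the decay assumptions of \cite{EK23}.

While \eqref{penrose} is sharp, we do not determine the best constant in \eqref{cap ineq} for $\theta<\pi/2$. For $n=3$, it exceeds ours by a factor of at most $\sqrt2$. To see this, take the part of the region inside the unit catenoid that lies above the height $T\geq0$. Then $\cA=\pi\cosh^2T$, $\sin\theta_\Sigma=1/\cosh T$ and, by \cite[Lemma 2.1]{Koe23}, $m_{ADM}=1/4$. These capillary discs are the model for the extrinsic Penrose inequality of \cite{EK24}.

Let us outline the proof. As in \cite{EK23}, we double $M$ along $S$. If $\theta\neq\pi/2$, the double has a crease in the sense of Kazaras, Khuri and Lin \cite{KKL25}, and this causes two difficulties.

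First, the crease does not decay, so the double is not asymptotic to a hyperplane in Minkowski space. We therefore replace the end by a slice of an explicit spacetime with totally geodesic boundary, in which it can be bent until the tilt disappears. This is a gluing in the spirit of \cite{CS06,CH20}, based on Bogovskii's operator as in \cite{MOT23}. Without boundary, similar devices are used to remove the linear momentum in \cite{HL24,Ope26a}.

Second, the crease runs through the horizon, whose double has an edge that may be convex. Rounding off such an edge creates a large positive mean curvature. We remove the crease and the edge simultaneously, in such a way that this mean curvature is outweighed by the term that the crease contributes to $\tr_\Sigma k$. Related smoothing procedures can be found in \cite{Mia02,BH23,JW26}. The outcome is the doubling Theorem \ref{doubling}, which is independent of Theorem \ref{input}. We take Theorem \ref{input} as stated in \cite{Ope26a} and use it once, to deduce \eqref{penrose}. Theorem \ref{main} and Corollary \ref{capillary} depend on it through this step.

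The approximation says nothing about equality. Here we follow the variational method of Bartnik \cite{Bar05}, developed in \cite{CH20,HL24,HH25} and applied to the equality case of Theorem \ref{input} in \cite{Ope26b}. Lagrange multipliers give a stationary spacetime, which is shown to be static and then identified. We carry this out in the presence of the boundary and the corner. In the last step we use an identity of Agostiniani and Mazzieri \cite{AM17} and the maximum principle, so that no regularity of the static quotient at the corner is needed.

Section \ref{sec half} contains definitions and preliminary lemmas. We replace the end in Section \ref{sec end} and construct the double in Section \ref{sec double}. Section \ref{sec equality} treats the case of equality and completes the proofs.

\section{Asymptotically flat half-spaces}\label{sec half}

\subsection{Initial data and boundary conditions}
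Throughout, $M$ is a connected, orientable, smooth $n$-manifold with corners and $\partial M=S\cup\Sigma$. The smooth hypersurfaces $S$ and $\Sigma$ meet exactly in their common, possibly empty, boundary $\partial\Sigma$, near which $M$ is modelled on $[0,\infty)^2\times\R^{n-2}$. The \emph{horizon} $\Sigma$ is compact and non-empty. The complement of a compact subset of $M$ is identified with $\{x\in\R^n_+:|x|>1\}$, and $r\geq1$ is a smooth function equal to $|x|$ near infinity. The index $a$ runs from $1$ to $n-1$, the indices $i,j,l$ run from $1$ to $n$, and repeated indices are summed.

Let $g$, $k$ and $\theta:S\to(0,\pi)$ be smooth. Define $\beta$ by $\tanh\beta=\cos\theta$ and put
$$
\sigma=\cosh\beta\,H-\sinh\beta\,\tr_Sk,\qquad j=d\beta-k(\eta,\cdot)|_{TS}.
$$
Since $\cosh\beta=1/\sin\theta$ and $d\beta=-d\theta/\sin\theta$, condition \eqref{tilted} reads $\sigma\geq|j|$. We call $(M,g,k,\theta)$ an \emph{asymptotically flat half-space} if $\mu,J\in L^1(M)$, $\sigma,j\in L^1(S)$ and
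$$
g-g_e=O_2(r^{-\tau}),\qquad k=O_1(r^{-\tau-1}),\qquad\theta-\theta_\infty=O_2(r^{-\tau})
$$
for some $\tau>\frac{n-2}2$ and $\theta_\infty\in(0,\pi)$. For a Riemannian manifold, we take $k=0$ and $\theta$ constant. We may assume that $\tau<n-2$, and we fix
$$
0<\alpha<\min\{1,2\tau+2-n\}.
$$
Then $\alpha<\tau$. The data are \emph{admissible} if $\mu\geq|J|$, $\sigma\geq|j|$, $\Theta\leq0$ and $\theta_\Sigma\geq\theta$.

Near a face of $\partial M$, let $s$ be the inward distance to that face and write
$$
g=ds^2+\gamma,\qquad k=q\,ds^2+w\otimes ds+ds\otimes w+p,\qquad A=-\tfrac12\partial_s\gamma,\qquad H=\tr_\gamma A,
$$
where $\gamma,w,p$ are tangential. Then $j=d\beta+w$ on $S$ and $\Theta=\tr p-H$ on $\Sigma$. The Gauss and Riccati equations and the coordinate formula for the divergence give
\begin{equation}\label{collar}
\begin{aligned}
\mu&=\partial_sH+q\tr p-\tfrac12(H^2+|A|^2)+\tfrac12\big(\Sc_\gamma+(\tr p)^2-|p|^2\big)-|w|^2,\\
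J(\partial_s)&=-\partial_s\tr p-qH+\langle A,p\rangle+\Div_\gamma w,\\
J^\top&=\partial_sw-dq-Hw+\Div_\gamma p-d\tr p,
\end{aligned}
\end{equation}
where $d$ is the tangential differential.

Suppose that $M$ is a spacelike hypersurface with future unit normal $\bn$ and $k=\nabla\bn$ in a spacetime with Einstein tensor $G$. Then $\mu=G(\bn,\bn)$ and $J=G(\bn,\cdot)$. Suppose also that $S$ lies in a timelike boundary with outward unit normal $\bmeta$ and second fundamental form $\Pi=\nabla\bmeta$. We say that $\theta$ is the \emph{tilt} of $M$ if
\begin{equation}\label{wall frame}
\bmeta=\cosh\beta\,\eta-\sinh\beta\,\bn.
\end{equation}
The vector $\bu=\cosh\beta\,\bn-\sinh\beta\,\eta$ is then tangent to the boundary, and differentiating \eqref{wall frame} gives
\begin{equation}\label{wall}
\Pi|_{TS}=\cosh\beta\,A-\sinh\beta\,p,\qquad\sigma=\tr_S\Pi,\qquad j=\Pi(\bu,\cdot)|_{TS}.
\end{equation}

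\subsection{Energy and momentum}
Let $\cc=\cosh\beta_\infty$, $\sss=\sinh\beta_\infty$ and $c_n=(n-1)\omega_{n-1}$. In the end, we describe the data by $z=(h,k,b)$, where $h=g-g_e$ and $b=\beta-\beta_\infty$, and we put $\pi_{ij}=k_{ij}-k_{ll}\delta_{ij}$. With $S^+_R=\{x\in\R^n_+:|x|=R\}$, define
\begin{align*}
c_n\cE&=\lim_{R\to\infty}\bigg[\frac{\cc}{2}\int_{S_R^+}(\partial_jh_{ij}-\partial_ih_{jj})\frac{x_i}R+\frac{\cc}{2}\int_{\partial S_R^+}h_{an}\frac{x_a}R+\sss\int_{S_R^+}\pi_{ni}\frac{x_i}R\bigg],\\
c_n\cP_a&=\lim_{R\to\infty}\bigg[\int_{S_R^+}\pi_{ai}\frac{x_i}R+\int_{\partial S_R^+}b\,\frac{x_a}R\bigg].
\end{align*}
If $k=0$ and $\theta$ is constant, then $\cE=m_{ADM}/\sin\theta$ and $\cP=0$.

The map $\Phi(z)=(\mu,J,\sigma,j)$ agrees up to quadratic terms with its linearization
$$
\Phi_0(z)=\Big(\tfrac12\partial_i\partial_j(h_{ij}-h_{ll}\delta_{ij}),\ \ \partial_j\pi_{ij},\ \ \cc\big(\partial_ah_{an}-\tfrac12\partial_nh_{aa}\big)+\sss\,\pi_{nn},\ \ \partial_ab+\pi_{an}\Big).
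$$
As $2\tau>n-2$, it follows that $\Phi_0(z)$ is integrable. Let $\cK$ be the space of pairs $K=(N,X)$ such that $N$ is affine, $\partial_nN=0$, and $X$ is a Euclidean Killing field with $\cc X^n=\sss N$. For a tuple $e=(f,F,\varphi,\psi)$ of the same type as $\Phi_0(z)$, put
$$
\langle e,K\rangle=\int_{\R^n_+}(Nf+X^iF_i)+\int_{\partial\R^n_+}(\cc^{-1}N\varphi+X^a\psi_a).
$$
If $z$ has compact support in $\R^n_+$ and $e=\Phi_0(z)$, integration by parts turns the first integral into $-\int_{\partial\R^n_+}\big(N(\partial_ah_{an}-\frac12\partial_nh_{aa})+X^i\pi_{in}\big)$. Since $\partial_aX^a=0$, we obtain
\begin{equation}\label{cokernel}
\langle\Phi_0(z),K\rangle=0\qquad\text{for all }K\in\cK.
\end{equation}
If instead $z$ comes from an asymptotically flat end, cut off so as to be defined on $\R^n_+$, the same computation on large half-balls shows that $\cE$ and $\cP$ exist and that
\begin{equation}\label{charges}
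\langle\Phi_0(z),K\rangle=c_n(\cc^{-1}N\cE+X^a\cP_a)\qquad\text{for all constant }K\in\cK.
\end{equation}

\subsection{The enclosing area}
We use the definition
$$
\cA(g)=\inf\Big\{\int_M|df|\ :\ f:M\to[0,1]\text{ Lipschitz with compact support},\ f=1\text{ on }\Sigma\Big\}.
$$
By the co-area formula, this is the infimum of the areas of hypersurfaces, possibly with boundary on $S$, that enclose $\Sigma$. We have $\cA\leq|\Sigma|$. The Sobolev inequality $\|f\|_{L^{n/(n-1)}}\leq C\|df\|_{L^1}$ and the trace inequality show that $\cA>0$. We call $\Sigma$ \emph{strictly outer-minimizing} if
$$
|\partial^*D\setminus\partial M|>|\partial^*D\cap\Sigma|
$$
for every set $D\subset M$ of finite perimeter and finite positive volume. In this case $\cA=|\Sigma|$.

\begin{lem}\label{area}
1. Let $g_R$ be metrics that are equivalent to $g$, uniformly in $R$, and that agree with $g$ on $\{r\leq R\}$. Then $\liminf_{R\to\infty}\cA(g_R)\geq\cA(g)$.

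2. If $\Sigma$ is strictly outer-minimizing and $h$ is a bounded, continuous symmetric two-tensor, then $\cA(g+\epsilon h)\geq|\Sigma|+\frac\epsilon2\int_\Sigma\tr_\Sigma h-o(\epsilon)$ as $\epsilon\searrow0$.
\end{lem}
\begin{proof}
Let $\zeta_R$ be a logarithmic cut-off function that equals $1$ for $r\leq\sqrt R$ and $0$ for $r\geq R$, so that $\|d\zeta_R\|_{L^n}\to0$. If $f$ is almost optimal for $g_R$, then $\|f\|_{L^{n/(n-1)}}\leq C$. By H\"older's inequality, $\cA(g)\leq\int|d(\zeta_Rf)|\leq\int_{\{r\leq R\}}|df|+o(1)$. This proves the first claim.

For the second, let $f_\epsilon$ be optimal for $g+\epsilon h$ up to an error $\epsilon^2$. Then $\int|df_\epsilon|\to|\Sigma|$ with respect to $g$. Extend $f_\epsilon$ by $1$ across $\Sigma\setminus\partial\Sigma$. By lower semi-continuity, each subsequential $L^1_{loc}$-limit $f\in L^{n/(n-1)}$ satisfies $|Df|(M\setminus\partial M)+\int_\Sigma(1-f)\leq|\Sigma|$. Applying the hypothesis to the superlevel sets of $f$, we find $f=0$ on $M$. Hence the measures $df_\epsilon$ converge weakly, away from $S$, to $\eta^\flat$ times the area measure of $\Sigma$, and their total variations converge. With $\nu_\epsilon=\nabla f_\epsilon/|\nabla f_\epsilon|$, we have
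$$
\cA(g+\epsilon h)\geq\int_M|df_\epsilon|+\frac\epsilon2\int_M\big(\tr h-h(\nu_\epsilon,\nu_\epsilon)\big)|df_\epsilon|-C\epsilon^2.
$$
The first integral is at least $|\Sigma|$. The second tends to $\int_\Sigma\tr_\Sigma h$ by Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP00}.
\end{proof}

\subsection{Conformal deformations}
The data $(e^{2\phi}g,e^\phi k,\theta)$ have the same contact angle as $(g,k,\theta)$ and satisfy
\begin{equation}\label{conformal}
\begin{gathered}
e^{2\phi}\tilde\mu=\mu-(n-1)\big(\Delta\phi+\tfrac{n-2}2|d\phi|^2\big),\qquad e^\phi\tilde J=J+(n-1)k(\nabla\phi,\cdot),\\
e^\phi\tilde\sigma=\sigma+(n-1)\cosh\beta\,\partial_\eta\phi,\qquad\tilde\jmath=j,\qquad e^\phi\tilde\Theta=\Theta-(n-1)\partial_\eta\phi.
\end{gathered}
\end{equation}
The next lemma provides a direction that improves all energy conditions, compare \cite[Lemma 3.5]{Ope26a}. To avoid elliptic theory at the corner, we construct it like a Carleman weight \cite{FI96}.

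\begin{lem}\label{super}
Let $v_0=r^{2-n}-r^{2-n-\alpha}-c_0x_nr^{1-n-\alpha}$ with $c_0>0$ small. There is $v\in C^\infty(M)$, equal to a positive multiple of $v_0$ near infinity, such that
$$
-\Delta v-|k||dv|\geq r^{-n-\alpha}\quad\text{in }M,\qquad\partial_\eta v\geq r^{1-n-\alpha}\quad\text{on }S\text{ and on }\Sigma.
$$
\end{lem}
\begin{proof}
Write $Lv=-\Delta v-|k||dv|$ and note that $L$ is superadditive. For small $c_0$ and large $r$, we have $Lv_0\geq cr^{-n-\alpha}$ and $\partial_\eta v_0\geq cr^{1-n-\alpha}$ with $c>0$. Indeed, this is true for the Euclidean data, and $\alpha<\tau$. Extend $v_0$ to a positive function on $M$ and choose $t_0>0$ so that both inequalities hold on $\{v_0\leq2t_0\}$. Let $\Gamma$ be smooth and concave with $\Gamma(t)=t$ for $t\leq t_0$ and $\Gamma$ constant for $t\geq2t_0$. Then $L\Gamma(v_0)\geq0$ and $\partial_\eta\Gamma(v_0)\geq0$ everywhere.

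Choose a smooth function $f$ with $\partial_\eta f<0$ on both faces. Near the corner, the sum of truncated distance functions to the two faces will do, since $|\cos\theta_\Sigma|<1$. We may assume that $f$ is a Morse function. It has finitely many critical points in the compact set $\Omega=\{v_0\geq t_0\}$, all of them interior. We move them out of $\Omega$ by a diffeomorphism supported near disjoint interior arcs that avoid the other critical points. For large $\lambda$, the function $v_1=-e^{\lambda f}$ then satisfies $Lv_1>0$ in $\Omega$ and $\partial_\eta v_1>0$ on $\Omega\cap\partial M$. Cut off $v_1$ outside a neighbourhood of $\Omega$. If $\Lambda$ is large, a multiple of $v_1+\Lambda\Gamma(v_0)$ is the required function.
\end{proof}

\section{Removing the tilt at infinity}\label{sec end}

In this section, we replace the end of $M$ by one that is time-symmetric and has tilt $\pi/2$.

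\subsection{The linearized constraints}
We first show that \eqref{cokernel} is the only obstruction to solving the linearized constraints with compact support.

\begin{lem}\label{linear}
Let $e=(f,F,\varphi,\psi)$ be smooth and supported in $\{2\leq|x|\leq3\}$, and suppose that $\langle e,K\rangle=0$ for all $K\in\cK$. There is $z=(h,k,0)$, supported in $\{x\in\R^n_+:1<|x|<4\}$, with $\Phi_0(z)=e$ and
$$
\|h\|_{C^2}+\|k\|_{C^1}\leq C\|e\|,\qquad\text{where}\quad\|e\|=\|(f,F)\|_{C^1}+\|(\varphi,\psi)\|_{C^2}.
$$
\end{lem}
\begin{proof}
Write $W^l=W^{l,2n}\subset C^{l-1}$. By Bogovskii's theorem \cite[Theorem III.3.3]{Gal11}, on an annulus in $\R^n$ every function in $W_0^l$ of mean zero is the divergence of a vector field in $W_0^{l+1}$, with the corresponding estimate. We use two consequences.

(a) If $f\in W^1_0$ is orthogonal to the affine functions, then $f=\partial_i\partial_jZ_{ij}$ with $Z\in W^3_0$ symmetric. Indeed, $f=\partial_iY_i$ with $\int Y_i=-\int x_if=0$. We apply the theorem to each $Y_i$ and symmetrize.

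(b) If $F\in W^1_0$ is orthogonal to the Killing fields, then $F_i=\partial_j\pi_{ij}$ with $\pi\in W^2_0$ symmetric. Indeed, $F_i=\partial_jZ_{ij}$, and $Z_{ij}-Z_{ji}$ has mean zero. Write $Z_{ij}-Z_{ji}=2\partial_lY_{ijl}$ with $Y_{ijl}=-Y_{jil}$ and take $\pi_{ij}=\frac12(Z_{ij}+Z_{ji})+\partial_l(Y_{ilj}+Y_{jli})$.

Let $\zeta$ be a cut-off function that equals $1$ near $0$ and has small support. Write $x=(x',x_n)$ and let $\pi^1$ be the symmetric tensor whose only non-zero components are
$$
\pi^1_{an}=\zeta(x_n)\psi_a(x'),\qquad\pi^1_{nn}=x_n\zeta(x_n)\big(F_n(x',0)-\partial_a\psi_a(x')\big).
$$
Both $\pi^1$ and $F'=F-\Div\pi^1$ are bounded in $C^1$ by $C\|e\|$, and $F'_n=0$ on $\partial\R^n_+$. Hence $F'$ extends to a reflection-invariant Lipschitz vector field on $\R^n$. It is orthogonal to the invariant Killing fields by the hypothesis and \eqref{cokernel} with $N=0$. It is orthogonal to the anti-invariant ones by symmetry. By (b) and averaging, $F'=\Div\pi^2$ with $\pi^2\in W^2$ reflection-invariant, so that $\pi^2_{an}=0$ on $\partial\R^n_+$. Let $k$ correspond to $\pi=\pi^1+\pi^2$. This solves the second and fourth equations.

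On $\partial\R^n_+$, the function $\pi_{nn}=\pi^2_{nn}$ is the trace of a function in $W^2$. The inverse trace theorem gives $u\in W^3$ with $-\frac{n-1}2\cc\,\partial_nu=\varphi-\sss\,\pi_{nn}$ there. Thus $e-\Phi_0(ug_e,k,0)=(f',0,0,0)$ with $f'\in W^1$. By the hypothesis and \eqref{cokernel}, $f'$ is orthogonal to $1$ and to each $x_a$. Its even extension is therefore orthogonal to all affine functions. By (a) and averaging, there is a reflection-invariant $h'\in W^3$ with $\partial_i\partial_j(h'_{ij}-h'_{ll}\delta_{ij})=2f'$. On $\partial\R^n_+$ we have $h'_{an}=\partial_nh'_{aa}=0$, so we may take $h=ug_e+h'$. Each step is bounded and can be carried out in a slightly larger annulus than the previous one.
\end{proof}

\subsection{A model spacetime}
Let $\cE'>|\cP|$ and $m'=(\cE'^2-|\cP|^2)^{1/2}$. For $t\in\R$ and large $y\in\R^n_+$, let
\begin{equation}\label{model}
\bg_U=-\big(1-2(n-2)U\big)dt^2+(1+2U)|dy|^2,\qquad U=\frac{2m'}{n-2}|y|^{2-n}-|y|^{2-n-\alpha}.
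\end{equation}
The boundary $\{y_n=0\}$ is totally geodesic by symmetry. By \eqref{wall}, every spacelike slice equipped with its tilt has $\sigma=0$ and $j=0$. The trace-reverse of the perturbation of the Minkowski metric is the divergence-free tensor $2(n-1)U\,dt^2$. Consequently,
$$
G=-(n-1)\Delta_eU\,dt^2+O(|y|^{2-2n}),\qquad-\Delta_eU=\alpha(n-2+\alpha)|y|^{-n-\alpha}.
$$
Since $n+\alpha<2n-2$, every graph whose slope is bounded by a given constant less than $1$ satisfies
\begin{equation}\label{model dec}
\mu-|J|\geq c|y|^{-n-\alpha}
\end{equation}
outside a compact set. Here, $c>0$ and the compact set depend only on $U$ and the slope bound.

Choose a Minkowski orthonormal basis $\bu,e_1,\dots,e_{n-1}$ of $\{y_n=0\}$ with $\bu$ timelike, $dt(\bu)=\cE'/m'$ and $dt(e_a)=\cP_a/m'$. Put $e_n=\cc\,\partial_{y_n}-\sss\,\bu$. The half-hyperplane $\{x_ie_i:x\in\R^n_+\}$ has Minkowski normal $\bn=\cc\,\bu-\sss\,\partial_{y_n}$ and Minkowski tilt $\theta_\infty$. Let $z'$ describe the data induced on it by $\bg_U$, in the coordinates $x$.

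\begin{lem}\label{model charges}
The energy and momentum of $z'$ are $\cE'$ and $\cP$.
\end{lem}
\begin{proof}
Extend $U$ to a smooth radial function on $\R^n$. Let $\dot z$ be the derivative at $\epsilon=0$ of the data induced by $\bg_{\epsilon U}$. The difference $z'-\dot z$ is quadratic in $U$ and does not contribute to the flux integrals. We have $\Phi_0(\dot z)=(\dot G(\bn,\bn),\dot G(\bn,\cdot),0,0)$ with $\dot G=-(n-1)\Delta_eU\,dt^2$. Identify a constant $K\in\cK$ with the vector $N\bn+X$. The map $x\mapsto y$ is a linear automorphism of $\R^n_+$ with Jacobian $dt(\bn)$. Therefore,
$$
\langle\Phi_0(\dot z),K\rangle=-(n-1)\,dt(K)\int_{\R^n_+}\Delta_eU\,dy=c_nm'\,dt(K).
$$
Now use \eqref{charges} with $K=\cc\,\bn+\sss\,e_n=\bu$ and with $K=e_a$.
\end{proof}

\subsection{Gluing and bending}

\begin{prop}\label{gluing}
Let $(M,g,k,\theta)$ be an asymptotically flat half-space with $\sigma\geq|j|$ and $\mu-|J|\geq cr^{-n-\alpha}$ for some $c>0$. Let $\cE'>\max\{\cE,|\cP|\}$. For large $R$, the data can be changed in $\{r>R/2\}$ so that $\mu>|J|$ and $\sigma\geq|j|$ everywhere and so that, outside a compact set,
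\begin{equation}\label{rest end}
(g,k,\theta)=\big((1+2U)|dy|^2,\,0,\,\pi/2\big).
\end{equation}
The new metrics are equivalent to $g$, uniformly in $R$.
\end{prop}
\begin{proof}
Cut off $z$ and $z'$ in a fixed compact set so that they are defined on $\R^n_+$. Put $z_R(x)=(h(Rx),Rk(Rx),b(Rx))$ and define $z'_R$ in the same way. On $\{1/2\leq|x|\leq5\}$, both have size $O(R^{-\tau})$ in $C^2\times C^1\times C^2$ and satisfy $\sigma\geq|j|$ and $\mu-|J|\geq cR^{2-n-\alpha}$, with a new $c>0$. By the choice of $\alpha$,
\begin{equation}\label{margin}
R^{-2\tau}=o(R^{2-n-\alpha}).
\end{equation}

Let $\chi$ be a cut-off function that equals $1$ for $|x|\leq2$ and $0$ for $|x|\geq3$. The commutator
$$
e_R=\Phi_0\big(\chi(z_R-z_R')\big)-\chi\,\Phi_0(z_R-z'_R)
$$
is supported in $\{2\leq|x|\leq3\}$. It involves one derivative fewer than $\Phi_0$, so $\|e_R\|=O(R^{-\tau})$. Its moments are much smaller. Indeed, by \eqref{cokernel}, scaling, dominated convergence, \eqref{charges} and Lemma \ref{model charges}, every $K=(N,X)\in\cK$ satisfies
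$$
\langle e_R,K\rangle=-R^{2-n}\big\langle\Phi_0(z-z'),(\chi K)(\cdot/R)\big\rangle=R^{2-n}\big(c_n(\cE'-\cE)\,\cc^{-1}N(0)+o(1)\big).
$$

We match these moments with matter. Let $\varrho\geq0$ be smooth, have integral $1$, be symmetric about the $x_n$-axis and be supported in $\{2<|x|<3,\ x_n>0\}$. Then $e_*=\varrho\,(\cc,-\sss\,dx_n,0,0)$ satisfies $\langle e_*,K\rangle=\cc^{-1}\int\varrho N=\cc^{-1}N(0)$. No non-zero element of $\cK$ vanishes on an open set. Hence the dual of $\cK$ is spanned by finitely many smooth tuples $(f,F,0,0)$ with compact support in $\{\varrho>0\}$. Adding a small combination of these, we obtain
$$
e'_R=(f_R,F_R,0,0)=R^{2-n}\big(c_n(\cE'-\cE)e_*+o(1)\big)
$$
with the same moments as $e_R$. Since $\cE'>\cE$ and $\cc>|\sss|$, we have $f_R\geq|F_R|_e$ for large $R$.

Lemma \ref{linear} gives $\hat z_R$ of size $O(R^{-\tau})$ with $\Phi_0(\hat z_R)=e'_R-e_R$. At the cost of an error $O(R^{-2\tau})$ in this equation, we may take $\hat z_R$ to be smooth. The data $\tilde z=\chi z_R+(1-\chi)z'_R+\hat z_R$ equal $z_R$ for $|x|\leq1$ and $z_R'$ for $|x|\geq4$. In between,
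$$
\Phi(\tilde z)=\chi\Phi(z_R)+(1-\chi)\Phi(z'_R)+e'_R+O(R^{-2\tau}).
$$
Measuring the currents in any of the metrics involved changes their norms by $O(R^{-2\tau})$. The triangle inequality therefore gives $\mu-|J|\geq cR^{2-n-\alpha}-CR^{-2\tau}$ and $\sigma-|j|\geq-CR^{-2\tau}$ for $\tilde z$.

Now apply \eqref{conformal} with $\phi=-\Lambda R^{-2\tau}x_n\zeta(|x|)$, where $\zeta\geq0$ equals $1$ on $[1,4]$ and is supported in $(1/2,5)$. For a large constant $\Lambda$, this restores $\sigma\geq|j|$. It changes $\mu-|J|$ by $O(R^{-2\tau})$, so $\mu>|J|$ by \eqref{margin}. We scale back.

For $r\geq5R$, the data are now induced by $\bg_U$ on the graph $t=\ell(y)$ of a linear function with $|d\ell|<1$. Let $\zeta_0$ be a cut-off function that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. We replace the graph by
$$
t=\ell(y)\,\zeta_0(R^{-1}\log|y|),
$$
equipped with its tilt. The slope is at most $|d\ell|+O(R^{-1})$. Hence the induced metrics are uniformly equivalent to $g_e$, \eqref{model dec} holds, and $\sigma$ and $j$ vanish. For $|y|\geq e^{2R}$ we have \eqref{rest end}.
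\end{proof}

\section{The doubling construction}\label{sec double}

In this section, we prove the following theorem.

\begin{thm}\label{doubling}
Let $(M,g,k,\theta)$ be an admissible asymptotically flat half-space, $\cE'>\max\{\cE,|\cP|\}$ and $\epsilon>0$. There is a smooth, connected, orientable initial data set $(\tilde M,\tilde g,\tilde k)$ with non-empty compact boundary such that
$$
\tilde\mu>|\tilde J|,\qquad\tilde\Theta<0,\qquad\cA(\tilde g)\geq2\cA(g)-\epsilon.
$$
Outside a compact set, it is the exterior of a ball in $\R^n$ with $\tilde g=(1+2U)|dy|^2$ and $\tilde k=0$. In particular, its ADM energy is $2(\cE'^2-|\cP|^2)^{1/2}$ and its momentum vanishes.
\end{thm}

\subsection{Strict inequalities}
Each of the following modifications decreases $\cA$ by an arbitrarily small amount at most.

Let $v$ be as in Lemma \ref{super} and let $\zeta$ be a compactly supported function on $S$ that equals $1$ on $\partial\Sigma$. By \eqref{conformal}, for small $\epsilon_1>0$ the data $(e^{2\epsilon_1v}g,e^{\epsilon_1v}k,\beta+\epsilon_1^2\zeta)$ satisfy
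$$
\mu-|J|\geq cr^{-n-\alpha},\qquad\sigma\geq|j|,\qquad\Theta<0,\qquad\theta_\Sigma>\theta.
$$
They are asymptotically flat with momentum $\cP$ and energy $\cE+O(\epsilon_1)<\cE'$. By Proposition \ref{gluing} and Lemma \ref{area}, we may next arrange that \eqref{rest end} holds for $r\geq R_1$, for some $R_1$, and that $\mu>|J|$ everywhere.

We then apply \eqref{conformal} with $\phi=-\epsilon_2\zeta_1d_S$. Here, $d_S\geq0$ is a defining function of $S$, and $\zeta_1\geq0$ is smooth and positive exactly on $\{r<R_1+1\}$. For small $\epsilon_2>0$, the strict inequalities persist. We now have $\sigma>|j|$ for $r<R_1+1$, while $A$, $w$ and $\beta$ vanish on the rest of $S$. Let $\mathfrak e$ be the pointwise norm of the two-jet of $(A,w,\beta)$ on $S$. Then $\mathfrak e$ has compact support and
\begin{equation}\label{strict wall}
\sigma>|j|\quad\text{wherever }\mathfrak e>0.
\end{equation}

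Finally, we push the horizon slightly into $M$ along a vector field that is tangent to $S$. From now on, $\Sigma$ denotes the new horizon and $\Sigma_0$ the old one. The inequalities $\Theta<0$ and $\theta_\Sigma>\theta$ still hold, and the data now extend across $\Sigma$. Thus the coordinates of \eqref{collar} are defined for small $s$ over a neighbourhood of the part of $S$ outside $\Sigma$.

\subsection{Removing the crease}
For small $\delta>0$, let $\lambda(s)=1-\exp(-s/(\delta-s))$ on $[0,\delta)$ and $\lambda(s)=1$ for $s\geq\delta$. This function is smooth, $\lambda(0)=0$, and
\begin{equation}\label{lambda}
0\leq1-\lambda\leq\delta\lambda'\leq2.
\end{equation}
Let $\bar A,\bar p,\bar w$ be the values of $A,p,w$ at $s=0$. On $S$, put $\mathbf A=\cosh\beta\,\bar A-\sinh\beta\,\bar p$ and $\mathbf B=\cosh\beta\,\bar p-\sinh\beta\,\bar A$. For $\lambda\in[0,1]$, let
$$
A_\lambda=\lambda\cosh(\lambda\beta)\mathbf A+\sinh(\lambda\beta)\mathbf B,\qquad p_\lambda=\lambda\sinh(\lambda\beta)\mathbf A+\cosh(\lambda\beta)\mathbf B.
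$$
Then $A_1=\bar A$, $p_1=\bar p$ and $A_0=0$. Since $\tr\mathbf A=\sigma$,
\begin{equation}\label{path}
\partial_\lambda\tr A_\lambda-\beta\tr p_\lambda=\sigma\cosh(\lambda\beta),\qquad\partial_\lambda\tr p_\lambda-\beta\tr A_\lambda=\sigma\sinh(\lambda\beta).
\end{equation}
With $\lambda=\lambda(s)$, we define new data by
\begin{gather*}
\tilde\gamma=\gamma+2\int_s^\delta(A_{\lambda(s')}-\bar A)\,ds',\qquad\tilde p=p+p_\lambda-\bar p,\\
\tilde w=w-(1-\lambda)\bar w,\qquad\tilde q=q-\lambda'\beta.
\end{gather*}
They are smooth and agree with the old data for $s\geq\delta$ and outside a compact set. Moreover, $\tilde g=g+O(\delta)$ and $\tilde A=A+A_\lambda-\bar A$. In particular,
\begin{equation}\label{reflect}
\partial_s\tilde\gamma=0\quad\text{and}\quad\tilde w=0\qquad\text{at }s=0.
\end{equation}

\begin{lem}\label{crease}
If $\delta$ is small, then $\tilde\mu>|\tilde J|_{\tilde g}$.
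\end{lem}
\begin{proof}
The changes in $\gamma,A,p,w$, together with two tangential derivatives, are $O((1-\lambda)\mathfrak e)$. By \eqref{lambda}, this is $\lambda'O(\delta\mathfrak e)$. The only other changes in \eqref{collar} come from the terms involving $q$ and from $\partial_s$ falling on $\lambda$. Each of these has the form $\lambda'O(\mathfrak e)$. In them, we may replace $\tilde\gamma,\tilde A,\tilde p$ by $\gamma|_{s=0},A_\lambda,p_\lambda$ at the cost of $\lambda'O(\delta\mathfrak e)$. Using \eqref{path} and $j=\bar w+d\beta$, we find
\begin{align*}
\tilde\mu&=\mu+\lambda'\big(\sigma\cosh(\lambda\beta)+O(\delta\mathfrak e)\big),\\
\tilde J&=J+\lambda'\big(-\sigma\sinh(\lambda\beta)\,ds+j+O(\delta\mathfrak e)\big).
\end{align*}
It follows that
$$
\tilde\mu-|\tilde J|_{\tilde g}\geq\mu-|J|+\lambda'\Big(\sigma\cosh(\lambda\beta)-\sqrt{\sigma^2\sinh^2(\lambda\beta)+|j|^2}\Big)-C\delta\lambda'\mathfrak e.
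$$
The expression in parentheses is non-negative because $\sigma\geq|j|$. In the compact region concerned, $\mu-|J|\geq c_1>0$. Where $\mathfrak e\leq c_1/(4C)$, the claim follows from $\delta\lambda'\leq2$. On the compact set $\{\mathfrak e\geq c_1/(4C)\}$, the expression in parentheses has a positive lower bound by \eqref{strict wall}. It therefore absorbs the last term if $\delta$ is small.
\end{proof}

\subsection{Rounding off the horizon}

\begin{lem}\label{round}
If $\delta$ is small, there is a smooth hypersurface $\Sigma'$ that agrees with $\Sigma$ for $s\geq\delta$, lies within distance $O(\delta)$ of $\Sigma$, meets $S$ orthogonally and satisfies $\tilde\Theta<0$ with respect to $(\tilde g,\tilde k)$.
\end{lem}
\begin{proof}
Use Fermi coordinates $(\xi,x')\in\R\times\partial\Sigma$ for $\partial\Sigma$ in $S$. Near the corner, the exterior of $\Sigma$ is then $\{\xi\geq u(x',s)\}$, where $u(x',0)=0$. Define $\beta_\Sigma(x')$ by $\tanh\beta_\Sigma=\cos\theta_\Sigma$. Then $\partial_su(x',0)=-\sinh\beta_\Sigma$, and $\theta_\Sigma>\theta$ means that $\beta_\Sigma<\beta$ on $\partial\Sigma$. Let $\Sigma'$ be the graph of
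$$
\tilde u=u-\int_s^\delta\big(\sinh\beta_\Sigma-\sinh(\lambda(s')\beta_\Sigma)\big)\,ds'.
$$
As $\partial_s\tilde u=0$ at $s=0$, it meets $S$ orthogonally. For $s\leq\delta$, we have
$$
\partial_s\tilde u=-\sinh(\lambda\beta_\Sigma)+O(\delta),\qquad\partial_{x'}\tilde u=O(\delta),\qquad\partial_s^2(\tilde u-u)=-\lambda'\beta_\Sigma\cosh(\lambda\beta_\Sigma).
$$
All derivatives of $\tilde u-u$ of order at most two, other than $\partial^2_s(\tilde u-u)$, are $O(1-\lambda)=\lambda'O(\delta)$. So are the one-jet of $\tilde g-g$ and the tensor $\tilde k-k+\lambda'\beta\,ds^2$. Up to errors $O(\delta)$, the coefficient of $\partial_s^2\tilde u$ in $\Div_{\Sigma'}\nu$ is $-(1+(\partial_s\tilde u)^2)^{-3/2}$, and $\tr_{\Sigma'}ds^2=(1+(\partial_s\tilde u)^2)^{-1}$. Comparing the points of $\Sigma'$ and $\Sigma$ with the same coordinates $(x',s)$, we obtain
$$
\tilde\Theta=\Theta+\lambda'\Big(\frac{\beta_\Sigma-\beta}{\cosh^2(\lambda\beta_\Sigma)}+O(\delta)\Big),
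$$
where $\beta$ is evaluated at $x'\in\partial\Sigma$. This is negative for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubling}]
For small $\delta$, the hypersurface $\Sigma'$ encloses $\Sigma_0$. Let $\tilde M$ be the double along $S$ of the exterior of $\Sigma'$, with the smooth structure given by the signed coordinate $s$. Near infinity, the doubled data are $((1+2U)|dy|^2,0)$. A test function for $\cA(\tilde g)$ on $\tilde M$ restricts to the two halves. Extended by $1$, each restriction is a test function for $\Sigma_0$ in $M$. Hence $\cA(\tilde g)\geq(2-O(\delta))\cA(g)$.

By \eqref{reflect}, the doubled metric is $C^2$ and the doubled tensor $\tilde k$ is Lipschitz. By Lemma \ref{round}, the doubled horizon is a closed $C^2$ hypersurface with $\tilde\Theta<0$. The data extend across it, so we may replace it by a smooth hypersurface that is close in $C^2$. Finally, we mollify $(\tilde g,\tilde k)$ in a compact set, using finitely many charts and a partition of unity. The mollified metrics converge in $C^2$ and the mollified tensors in $C^0$. Hence $\tilde\mu$ and $\tilde\Theta$ converge uniformly. The current is affine in the bounded quantity $\partial\tilde k$, with continuous coefficients. The new current is therefore a local average of the old one, up to an error that tends to zero uniformly. By Lemma \ref{crease} and the convexity of the norm, $\tilde\mu>|\tilde J|$ persists.
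\end{proof}

\begin{coro}\label{inequality}
Every admissible asymptotically flat half-space satisfies $\cE>|\cP|$ and \eqref{penrose}.
\end{coro}
\begin{proof}
Apply Theorem \ref{input} to the data of Theorem \ref{doubling} and let $\epsilon\to0$. This gives
$$
2\sqrt{\cE'^2-|\cP|^2}\geq\frac12\Big(\frac{2\cA}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}}>0
$$
for every $\cE'>\max\{\cE,|\cP|\}$. The maximum therefore cannot equal $|\cP|$, and we let $\cE'\searrow\cE$.
\end{proof}

\section{The case of equality}\label{sec equality}

In the first three subsections, we assume that the data are admissible, that $\Sigma$ is strictly outer-minimizing and that equality holds in \eqref{penrose}. We write
$$
m=\sqrt{\cE^2-|\cP|^2}=\tfrac14r_0^{n-2},\qquad|\Sigma|=\tfrac12\omega_{n-1}r_0^{n-1},\qquad\kappa=\frac{n-2}{2r_0}.
$$
The derivative of the right-hand side of \eqref{penrose} at $\cA=|\Sigma|$ is $\kappa/c_n$.

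\subsection{A stationary development}
Given a function $N$ and a vector field $X$ on $M$, put
$$
W=N^2-|X|^2,\qquad\sE=dN+k(X,\cdot),\qquad\sB(Z,Z')=g(\nabla_ZX,Z')+Nk(Z,Z').
$$
Suppose that $\mathcal L_Xg=-2Nk$. Then $\sB$ is a two-form. Where $N>0$, the metric
$$
\bg=-N^2dt^2+g_{ij}(dx^i+X^idt)(dx^j+X^jdt)
$$
induces $(g,k)$ on $\{t=0\}$ and has the Killing field $K=\partial_t=N\bn+X$, with $\bg(K,K)=-W$. The two-form $F(Z,Z')=\bg(\nabla_ZK,Z')$ satisfies $F(\cdot,\bn)=-\sE$ and $F=\sB$ on $TM$.

\begin{prop}\label{kid}
There are $N$ and $X$, smooth on $M$, with $\mathcal L_Xg=-2Nk$, $N\geq|X|$ and $N>0$ on $M\setminus\Sigma$, such that the following hold.
\begin{enumerate}
\item[(i)] On $\Sigma$, $X=N\nu$ and $\sE(\nu)=\kappa$.
\item[(ii)] $\operatorname{Ric}_{\bg}(K,\cdot)=0$, and $\operatorname{Ric}_{\bg}=0$ where $W>0$.
\item[(iii)] The tilt of $M$ with respect to $\R\times S$ is $\theta$. Along this boundary, $F(\cdot,\bmeta)=0$, and $\Pi=0$ where $W>0$.
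\item[(iv)] $(N,X)=(N_\infty,X_\infty)+O_2(r^{-\tau})$, where $N_\infty=\cc\,\cE/m$, $X_\infty^a=-\cP_a/m$ and $X^n_\infty=\sss\,\cE/m$. In particular, $W\to1$ at infinity.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: Lagrange multipliers.} Applied to $U=|y|^{2-n}$ and to different bases $\bu,e_a$, the construction in the proof of Lemma \ref{model charges} gives homogeneous solutions of $\Phi_0=0$ on $\R^n_+\setminus\{0\}$ whose energy-momenta span $\R^n$. We cut them off so that they are supported in the end and call the results \emph{tails}. Let $\mathcal V$ be the space of variations $\dot z=(h,\dot k,\dot\beta)$ spanned by the smooth compactly supported ones, the tails, and $(2vg,vk,0)$ with $v$ from Lemma \ref{super}. Dots denote derivatives at $\epsilon=0$ along $(g,k,\beta)+\epsilon\dot z$.

Let $\mathcal Y$ be the Banach space of continuous tuples $(f_1,F_1,f_2,F_2,f_3,f_4)$ of the following kind. The functions $f_1,f_2,f_3,f_4$ are defined on $M,S,\Sigma,\partial\Sigma$, respectively, and $F_1,F_2$ are one-forms on $M,S$. The norm is the supremum norm with weight $r^{n+\alpha}$ on $M$ and $r^{n-1+\alpha}$ on $S$. Let $\mathcal C$ be the cone given by $f_1\geq|F_1|$, $f_2\geq|F_2|$ and $f_3,f_4\geq0$. For $\dot z\in\mathcal V$ and continuous functions $\chi_1,\chi_2,\chi_3=O(r^{2-n})$, define $\mathcal T(\dot z,\chi)\in\mathcal Y$ to be
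$$
\big(\dot\mu+\chi_1\mu,\ \dot J-\tfrac12hJ+\chi_1J,\ \dot\sigma+\chi_2\sigma,\ \dot{\jmath}-\tfrac12hj+\chi_2j,\ -\dot\Theta-\chi_3\Theta,\ \dot\theta_\Sigma-\dot\theta\big).
$$
Here, $\dot\jmath$ is the variation of $j$, and $h$ and $h|_{TS}$ act on one-forms as endomorphisms. As in \cite{CH20}, these terms account for the identity $|J|_{g+\epsilon h}=|(\operatorname{id}+\epsilon h)^{-1/2}J|_g$.

The second-order Taylor remainders of the constraints are $O(\epsilon^2)$ in $\mathcal Y$, and $1-\epsilon\chi_i>0$ for small $\epsilon$. Hence, if $\mathcal T(\dot z,\chi)$ lies in the interior of $\mathcal C$, the varied data are admissible and asymptotically flat for small $\epsilon>0$. Corollary \ref{inequality} and Lemma \ref{area} then give
$$
\mathcal D(\dot z):=c_n\dot m-\frac\kappa2\int_\Sigma\tr_\Sigma h\geq0.
$$
By \eqref{conformal} and Lemma \ref{super}, an interior point is attained for $\chi=(2v,v,v)$ and $\dot z=(2vg,vk,\dot\beta)$, where $\dot\beta$ is small, compactly supported and positive on $\partial\Sigma$. Adding small multiples of this direction, we see that $\mathcal D\geq0$ whenever $\mathcal T\in\mathcal C$. In particular, $\mathcal D$ vanishes on the kernel of $\mathcal T$. By Krein's extension theorem, $\mathcal D$ is the composition of $\mathcal T$ with a continuous functional on $\mathcal Y$ that is non-negative on $\mathcal C$.

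On the closure of the compactly supported tuples, this functional is given by measures $N\geq|X|$ on $M$, $N_S\geq|Y|$ on $S$, $N_\Sigma\geq0$ on $\Sigma$ and a measure on $\partial\Sigma$, where $\int r^{-n-\alpha}N<\infty$. The closure contains the images of the tails because $\tau>\alpha$. Taking $\dot z=0$, we obtain
\begin{equation}\label{slack}
N\mu+J(X)=0,\qquad N_S\sigma+j(Y)=0,\qquad N_\Sigma\Theta=0.
\end{equation}
For tails, and for compactly supported variations that vanish near $\partial\Sigma$, we obtain
\begin{equation}\label{multiplier}
\mathcal D(\dot z)=\int_M\big(N\dot\mu+(\dot J-\tfrac12hJ)(X)\big)+\int_S\big(N_S\dot\sigma+(\dot\jmath-\tfrac12hj)(Y)\big)-\int_\Sigma N_\Sigma\dot\Theta.
\end{equation}

\emph{Step 2: Regularity.} Interior variations of $k$ give $\mathcal L_Xg=-2Nk$ in the sense of distributions. Interior variations of $g$ express $\nabla^2N-(\Delta N)g$ in terms of $N$, $X$ and $\nabla X$. We differentiate the first equation and commute derivatives, as for Killing fields. Altogether,
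\begin{equation}\label{ode}
\nabla^2(N,X)=(\operatorname{Rm}+\nabla k+k*k)*(N,X)+k*\nabla(N,X).
\end{equation}
Thus the one-jet of $(N,X)$ is parallel for a connection that is smooth on all of $M$. It follows that, in the interior, $(N,X)$ has a smooth density which extends smoothly to $M$. This density vanishes identically if its one-jet vanishes at one point.

Near a point of $\partial M\setminus\partial\Sigma$, apply \eqref{multiplier} to $h=\epsilon^2\zeta(s/\epsilon)\varphi\,\gamma$. Here, $\varphi$ is a test function on the face, and $\zeta$ has compact support with $\zeta(0)=\zeta'(0)=0$ and $\zeta''(0)=1$. The boundary terms and $\mathcal D$ vanish. By \eqref{collar}, $(\dot\mu,\dot J)$ converges boundedly to $(-\frac{n-1}2\varphi1_{\partial M},0)$ as $\epsilon\to0$. Hence $N$, and therefore $X$, gives no mass to $\partial M\setminus\partial\Sigma$. Masses on $\partial\Sigma$ do not enter \eqref{multiplier}. From now on, $(N,X)$ denotes the smooth density.

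\emph{Step 3: Boundary conditions.} Near a point of $\partial M\setminus\partial\Sigma$, vary $\gamma,p,w$ and keep $q,\beta$ fixed. We insert \eqref{collar} into the first integral of \eqref{multiplier} and integrate by parts, using $\Div\partial_s=-H$ and $\dot A=-\frac12\partial_sh$. The interior terms cancel by Step 2, and what remains is
$$
\int_{\partial M}\Big(-N\dot H+X^s(\tr p)^{\boldsymbol\cdot}-\dot w(X^\top)+\tfrac12\langle Q,h\rangle\Big),\qquad Q=-NA+X^sp-\sE(\partial_s)\gamma.
$$
The boundary values of $\dot H$, $(\tr p)^{\boldsymbol\cdot}$, $\dot w$ and $h$ can be prescribed independently. On $\Sigma$, we deduce that $N=X^s=N_\Sigma$, $X^\top=0$ and $Q=-\kappa\gamma$. Taking the trace and using $N\Theta=0$ proves (i). On $S$, we deduce that
\begin{equation}\label{wall bc}
N=N_S\cosh\beta,\qquad X^s=N_S\sinh\beta,\qquad X^\top=Y,\qquad Q=Y^\flat\odot j,
\end{equation}
where $\odot$ is the symmetrized tensor product.

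Suppose that $N$ vanishes at a point of $M\setminus\Sigma$. If the point is interior, the one-jet of $(N,X)$ vanishes there because $|X|\leq N$. If it lies on $S$, the same is true of the values and the tangential derivatives. Moreover, $\partial_sN=0$ by the last equation of \eqref{wall bc}, and $\nabla_sX=0$ because $\nabla X$ is skew at that point. In both cases $(N,X)\equiv0$, which contradicts (i). Hence $N>0$ on $M\setminus\Sigma$.

\emph{Step 4: The field equations.} Fix $(N,X)$ and consider $\int(N\mu+J(X))$ under compactly supported interior variations of $(g,k)$. It is stationary in $k$. For $k=-\mathcal L_Xg/2N$, it equals the Einstein--Hilbert action $\frac12\int N\Sc_{\bg}$ up to a divergence. Its derivative in the direction $h$ is therefore $-\frac12\int N\langle G|_{TM},h\rangle$. By \eqref{slack} and \eqref{multiplier}, it also equals $\frac12\int(hJ)(X)$. Thus $NG|_{TM}=-X^\flat\odot J$.

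Next, \eqref{slack}, $\mu\geq|J|$ and $N\geq|X|$ imply $\mu W=0$ and $J=-\mu X^\flat/N$. It follows that
$$
G=\mu N^{-2}K^\flat\otimes K^\flat,\qquad\mu W=0,
$$
as in \cite{HL24}. This tensor is trace-free and annihilates $K$, which proves (ii).

By \eqref{wall bc}, $K=N_S\bu+Y$ along $S$, so the tilt is $\theta$. Since $K$ is tangent to the boundary, $\Pi(K,\cdot)=-F(\cdot,\bmeta)$. In particular, $\Pi(K,\bu)=-F(\bn,\eta)=\sE(\partial_s)$. By \eqref{wall} and \eqref{slack},
$$
N_S\tr\Pi=N_S\sigma+j(Y)-\Pi(K,\bu)=-\sE(\partial_s).
$$
The tensor $\hat\Pi=\Pi-(\tr\Pi)\bg$ on $\R\times S$ therefore satisfies $N_S\hat\Pi|_{TS}=-Q=-Y^\flat\odot j$. It also satisfies $\hat\Pi(\bu,\bu)=\sigma$ and $\hat\Pi(\bu,\cdot)|_{TS}=j$. Exactly as for $G$, we get $\hat\Pi=\sigma N_S^{-2}K^\flat\otimes K^\flat$ and $\sigma W=0$. Hence $\Pi=\hat\Pi$, and (iii) follows.

\emph{Step 5: Asymptotics.} By \eqref{ode}, $u=(N,X)$ satisfies $|\partial^2u|\leq Cr^{-\tau}(r^{-2}|u|+r^{-1}|\partial u|)$. We integrate this along rays and hemispheres as in \cite[Proposition 2.1]{BC96}. This shows that $\partial u$ has a limit at infinity, and that $u=u_\infty+O_2(r^{-\tau})$ with $u_\infty$ constant if the limit is zero. A non-zero limit would give $N\geq cr$ in an open cone. This is excluded by $\int r^{-n-\alpha}N<\infty$ and $\alpha<1$. By \eqref{wall bc}, $u_\infty\in\cK$.

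Finally, apply \eqref{multiplier} to a tail $\dot z$ that is cut off at scale $R$. The right-hand side is $\langle\Phi_0(\dot z),u_\infty\rangle+O(R^{-\tau})$. Using \eqref{charges} and letting $R\to\infty$, we get
$$
m^{-1}(\cE\dot\cE-\cP_a\dot\cP_a)=\cc^{-1}N_\infty\dot\cE+X^a_\infty\dot\cP_a.
$$
Since the vectors $(\dot\cE,\dot\cP)$ span $\R^n$, this proves (iv).
\end{proof}

\subsection{Staticity}
We do not yet know that $W>0$ away from $\Sigma$. The following argument does not require it.

\begin{lem}\label{static}
Where $W>0$, the restriction $F^\perp$ of $F$ to $K^\perp$ vanishes.
\end{lem}
\begin{proof}
For a function $f$ on $M$, let $\|df\|^2=|df|^2-N^{-2}(Xf)^2\geq0$ be the squared $\bg$-norm of $df$, and let $\Box$ be the wave operator of $\bg$. We have $dW=-2F(\cdot,K)$, and $\Box K=0$ by (ii). Therefore,
\begin{equation}\label{dW}
dW=2\big(N\sE-\sB(\cdot,X)\big),\qquad\Box W=-2|F|^2_{\bg}=4|\sE|^2-2|\sB|^2.
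\end{equation}
In particular, $\Box W$ extends smoothly to $M$, and it is integrable by (iv). Splitting $F$ along $K$ and $K^\perp$ gives
\begin{equation}\label{twist}
T:=\|dW\|^2-W\Box W=2W|F^\perp|^2\qquad\text{where }W>0.
\end{equation}
By (iii), $\bmeta(W)=0$. Hence the derivative of $W$ along a vector field transverse to $S$ vanishes on $S$. In flow coordinates of this field, the even reflection of $W$ is non-negative and of class $C^2$. By Taylor's theorem,
\begin{equation}\label{glaeser}
|dW|^2\leq CW\qquad\text{on compact subsets of }M\setminus\Sigma.
\end{equation}
Thus $T=0$ at the zeros of $W$ in $M\setminus\Sigma$, and $T\geq0$ throughout $M\setminus\Sigma$.

\emph{Step 1: A flux identity.} The vector field
$$
\mathcal W=N\nabla W-N^{-1}(XW)X=N\nabla W-2\sE(X)X
$$
is smooth on $M$ and satisfies $\Div\mathcal W=N\Box W$. It is tangent to $S$ by (iii) and to $\Sigma$ by (i). We claim that
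\begin{equation}\label{flux}
\text{the flux of }\mathcal W\text{ through }S_R^+\text{ tends to }2\kappa|\Sigma|\text{ as }R\to\infty.
\end{equation}
Let $\ell$ be a function on $M$ that vanishes near $\Sigma$ and equals $X^i_\infty x_i$ near infinity. The spacetime vector field $\mathcal J=F(\cdot,\nabla^{\bg}(t-\ell))^\sharp$ is independent of $t$, divergence-free and tangent to $\R\times S$. Hence $N\mathcal J^i\partial_i$ is divergence-free on $(M,g)$ and tangent to $S$. Near $\Sigma$, it equals $\sE^\sharp$, whose flux through $\Sigma$ is $\kappa|\Sigma|$. Near infinity, $\nabla^{\bg}(t-\ell)=-K+O(r^{-\tau})$ by (iv), so $N\mathcal J^i\partial_i=\frac12\mathcal W+O(r^{-2\tau-1})$. As $2\tau>n-2$, this proves \eqref{flux}.

Integrating the divergence of $\mathcal W/(W+\epsilon)$ over $M$, we now get
\begin{equation}\label{identity}
\frac{2\kappa|\Sigma|}{1+\epsilon}+\int_M\frac{NT}{(W+\epsilon)^2}=\int_M\frac{\epsilon N\Box W}{(W+\epsilon)^2}=:I_\epsilon.
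\end{equation}
By monotone convergence and \eqref{twist}, it suffices to show that $\limsup_{\epsilon\to0}I_\epsilon\leq2\kappa|\Sigma|$. A neighbourhood of infinity contributes $O(\epsilon)$ to $I_\epsilon$.

\emph{Step 2: Compact subsets of $M\setminus\Sigma$.} We have $2|\sB(\cdot,X)|^2\leq N^2|\sB|^2$ and $|dW|^2|X|^2-(XW)^2\leq N^2\|dW\|^2$. Together with \eqref{dW} and \eqref{glaeser}, this yields
\begin{equation}\label{box bound}
\Box W\leq N^{-2}\big(|dW|^2+4\sB(\nabla W,X)\big)\leq C\big(W+\|dW\|\big).
\end{equation}
Hence $u_\epsilon=\log(W+\epsilon)$ satisfies $\Box u_\epsilon\leq C-\frac12\|du_\epsilon\|^2$. We multiply this by $N\zeta^2$ for a cut-off function $\zeta$ and integrate by parts. There is no boundary term on $S$. We find that $\|du_\epsilon\|$ is bounded in $L^2_{loc}(M\setminus\Sigma)$, uniformly in $\epsilon$. Thus $1_{\{W>0\}}\|dW\|/W$ is locally integrable. By \eqref{box bound}, the integrand of $I_\epsilon$ is at most
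$$
C\,1_{\{W>0\}}\frac{\epsilon W}{(W+\epsilon)^2}\Big(1+\frac{\|dW\|}W\Big).
$$
This tends to zero in $L^1_{loc}(M\setminus\Sigma)$ by dominated convergence.

\emph{Step 3: A neighbourhood of $\Sigma$.} Extend $\nu$ to a unit vector field near $\Sigma$ and let $e=\sE^\sharp-\sE(\nu)\nu$. Since $X=N\nu$ on $\Sigma$, the two-form $\sB|_{T\Sigma}$ is symmetric and hence zero, and $\sB(Z,\nu)=\sE(Z)$ for $Z\in T\Sigma$. Thus $\sE^\sharp=\kappa\nu+e$ and $\sB=e^\flat\wedge\nu^\flat$ on $\Sigma$. In particular,
\begin{equation}\label{box horizon}
\Box W=4\kappa^2\qquad\text{on }\Sigma.
\end{equation}
Fix $\Lambda>1/\kappa$ and let $Z=\nu+\Lambda e$. By \eqref{dW} and $|X|\leq N$, as we approach $\Sigma$,
$$
\tfrac12ZW=\kappa N+\Lambda|e|^2\big(N-g(X,\nu)\big)+g(e,X)+o(1)N.
$$
Moreover, $g(e,X)^2\leq2N|e|^2(N-g(X,\nu))$. By Young's inequality, there is a neighbourhood $\mathcal U$ of $\Sigma$ in which
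$$
ZW\geq2(\kappa-\Lambda^{-1})N\qquad\text{and}\qquad\Box W\leq4(\kappa+\Lambda^{-1})^2.
$$
By \eqref{glaeser}, $W>0$ in $\mathcal U\setminus\Sigma$. Let $\zeta$ be a cut-off function that is supported in $\mathcal U$ and equals $1$ near $\Sigma$. Then
$$
\int_M\zeta\frac{\epsilon\,ZW}{(W+\epsilon)^2}=\int_M\frac{\epsilon\Div(\zeta Z)}{W+\epsilon}-\int_{\partial M}\frac{\epsilon\,\zeta\,g(Z,\eta)}{W+\epsilon}\longrightarrow|\Sigma|.
$$
Combining this with Step 2, we get $\limsup I_\epsilon\leq2(\kappa+\Lambda^{-1})^2(\kappa-\Lambda^{-1})^{-1}|\Sigma|$. Now let $\Lambda\to\infty$.
\end{proof}

\subsection{Identification of the spacetime}
On $\Omega=\{W>0\}$, put $V=\sqrt W$, $\xi=X^\flat/W$ and $\hat g=g+W\xi\otimes\xi$. Then $\bg=-V^2(dt-\xi)^2+\hat g$, and Lemma \ref{static} says that $d\xi=0$. By (ii),
$$
V\operatorname{Ric}_{\hat g}=\hat\nabla^2V,\qquad\hat\Delta V=0.
$$
By (iii), $S\cap\Omega$ is totally geodesic for $\hat g$ and $V$ satisfies the Neumann condition there.

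\begin{lem}\label{identify}
We have $\Omega=M\setminus\Sigma$, and $(\R\times\Omega,\bg)$ is isometric to the Schwarzschild half-spacetime \eqref{schwarzschild}. The isometry maps $\{t=0\}$ to an entire graph.
\end{lem}
\begin{proof}
The function $V$ tends to $1$ at infinity and to $0$ at $\overline\Omega\setminus\Omega$. By the maximum principle and Hopf's lemma, $\Omega$ is connected and $0<V<1$. By \eqref{twist}, $|dV|^2_{\hat g}=\Box W/4$. In view of \eqref{box horizon} and \eqref{box bound},
\begin{equation}\label{gravity}
|dV|_{\hat g}\to\kappa\ \text{ at }\Sigma,\qquad|dV|_{\hat g}\to0\ \text{ at all other points of }\overline\Omega\setminus\Omega.
\end{equation}

After a linear change of the asymptotic coordinates that preserves $\R^n_+$, we have $\hat g=g_e+O_2(r^{-\tau})$. Comparison with the function $v_0$ of Lemma \ref{super} gives $1-V\leq Cr^{2-n}$. By the Schauder estimates, the functions $R^{n-2}(1-V)(R\,\cdot)$ subconverge in $C^1_{loc}(\R^n_+\setminus\{0\})$. Each limit is harmonic, satisfies the Neumann condition and is bounded by $C|x|^{2-n}$, so it is a multiple of $|x|^{2-n}$. Since $N\,dvol_g=V\,dvol_{\hat g}$, it follows from \eqref{flux} that the flux of $\hat\nabla V$ at infinity is $\kappa|\Sigma|$. This determines the multiple to be $r_0^{n-2}/2$. Consequently,
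\begin{equation}\label{rho}
\rho:=r_0(1-V^2)^{-\frac1{n-2}}\qquad\text{satisfies}\qquad\rho=r+o(r),\quad d\rho=dr+o(1).
\end{equation}

Following \cite{AM17}, let $\bar g=(r_0/\rho)^2\hat g$ and $\varphi=\log\frac{1+V}{1-V}$. The static equations become
$$
\bar\Delta\varphi=0,\qquad\operatorname{Ric}_{\bar g}=\coth\varphi\,\bar\nabla^2\varphi+\frac{|d\varphi|^2_{\bar g}\,\bar g-d\varphi\otimes d\varphi}{n-2}.
$$
By Bochner's formula, $\psi=|d\varphi|^2_{\bar g}=4(\rho/r_0)^{2n-2}|dV|^2_{\hat g}$ satisfies
\begin{equation}\label{bochner}
L\psi:=\Div_{\bar g}\Big(\frac{\bar\nabla\psi}{\sinh\varphi}\Big)=\frac{2|\bar\nabla^2\varphi|^2_{\bar g}}{\sinh\varphi}\geq0.
\end{equation}
It also satisfies the Neumann condition, because $S\cap\Omega$ is totally geodesic. By \eqref{rho}, $\psi\to4\kappa^2$ at infinity. By \eqref{gravity} and the maximum principle, $\psi\leq4\kappa^2$ in $\Omega$.

On the other hand, $L\cosh\varphi=0$ and $\cosh\varphi\to\infty$ at infinity. For $\epsilon>0$, the function $\psi-\epsilon\cosh\varphi$ therefore attains its maximum over $\{\varphi\geq1\}$ on the compact set $\{\varphi=1\}$. Letting $\epsilon\to0$, we obtain $\max_{\{\varphi=1\}}\psi\geq4\kappa^2$. By the strong maximum principle and Hopf's lemma, $\psi\equiv4\kappa^2$. This excludes the second case in \eqref{gravity}. Since $M\setminus\Sigma$ is connected, $\Omega=M\setminus\Sigma$.

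By \eqref{bochner}, $\bar\nabla\varphi$ is parallel. It is tangent to $S$, and $\varphi:\Omega\to(0,\infty)$ is proper, so $\bar g$ is a product metric. Since $\psi=4\kappa^2$ means that $|d\rho|_{\hat g}=V$, we obtain $\hat g=V^{-2}d\rho^2+\rho^2\gamma$ for a fixed metric $\gamma$ on a level set of $\rho$. By \eqref{rho}, the mutually isometric manifolds $(\{\rho=R\},R^{-2}\hat g)$ converge in the bi-Lipschitz sense to the unit hemisphere. Hence $\gamma$ is the round metric on $\mathbb S^{n-1}_+$. In particular, $\Omega$ is simply connected and $\xi=df$ for some function $f$. Taking $t-f$ as the new time coordinate gives \eqref{schwarzschild}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is Corollary \ref{inequality}. The rigidity statement follows from Proposition \ref{kid} and Lemma \ref{identify}.

It remains to attain equality for given $\theta_\infty$ and $\cE>|\cP|$. Let $r_0^{n-2}=4(\cE^2-|\cP|^2)^{1/2}$ and write \eqref{schwarzschild} in isotropic coordinates $y$. It then agrees with \eqref{model}, for $\cE'=\cE$, up to $O_2(|y|^{2-n-\alpha})$. With $\ell$ and $\zeta_0$ as in the proof of Proposition \ref{gluing} and $R$ large, consider the spacelike graph
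$$
t=\ell(y)\big(1-\zeta_0(R^{-1}\log|y|)\big),
$$
equipped with its tilt. The densities $\mu,J,\sigma,j$ vanish. Near the horizon $\Sigma=\{\rho=r_0\}$, the graph is the spatial Schwarzschild half-space, so $\Theta=0$ and $\theta_\Sigma=\theta=\pi/2$. By Lemma \ref{model charges}, its energy and momentum are $\cE$ and $\cP$.

The pull-back to the graph of $r_0^{n-1}$ times the volume form of $\mathbb S^{n-1}_+$ is closed. It restricts to zero on $S$ and to the area form on $\Sigma$. Its norm is $(r_0/\rho)^{n-1}$ for $|y|\leq e^R$, and at most $C\rho^{1-n}$ elsewhere with $C$ independent of $R$. For large $R$, the norm is therefore less than $1$ away from $\Sigma$. By Stokes' theorem, $\Sigma$ is strictly outer-minimizing. Hence $2\cA=\omega_{n-1}r_0^{n-1}$, and equality holds in \eqref{penrose}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{capillary}]
The data $(g,0,\theta)$ are admissible, with $\cE=m_{ADM}/\sin\theta$ and $\cP=0$. Thus \eqref{cap ineq} follows from \eqref{penrose}. The spatial Schwarzschild half-space gives equality for $\theta=\pi/2$.

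Conversely, suppose that equality holds and that $\Sigma$ is strictly outer-minimizing. As $k=0$, the field $X$ of Proposition \ref{kid} is a Killing field of $g$ with $X=\cot\theta\,\partial_n+O_2(r^{-\tau})$. If $\theta<\pi/2$, its flow lines that start far out near the $x_n$-axis stay in the interior and tend to infinity. The norm of the curvature of $g$ is constant along them, so $g$ is flat on an open set. By the Gauss--Codazzi equations and $\operatorname{Ric}_{\bg}=0$, the curvature of $\bg$ vanishes there too. This is impossible in \eqref{schwarzschild}. Hence $\theta=\pi/2$ and $X=O_2(r^{-\tau})$.

Integrating $\nabla^2X=\operatorname{Rm}*X$ twice from infinity shows that $\sup_{r\geq R}r^\tau(|X|+r|\partial X|)$ is at most $CR^{-\tau}$ times itself. So $X$ vanishes near infinity and, being a Killing field, everywhere. Thus $g=\hat g$, which is the spatial Schwarzschild metric by Lemma \ref{identify}.
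\end{proof}

\end{document}
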